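\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex*}{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\mathcal{C}}
\newcommand{\Sy}{\mathcal{F}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Res}{\mathrm{Res}}

\title{A proof of the diagrammatic coaction conjecture at one loop}
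\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abreu, Britto, Duhr and Gardi conjectured that the coaction on a dimensionally regularized one-loop Feynman integral is obtained, to all orders in the regulator, by contracting and cutting the edges of its graph. We prove this for any number of edges, with the Laurent coefficients regarded as periods of mixed Hodge--Tate structures. The formula holds for cut and uncut integrals, for all generic kinematics, and in all degenerate limits, including massless ones. It follows from a general criterion for twisted periods, which also yields the coaction formula proposed for integrals of canonical forms of positive geometries.
\end{abstract}

\maketitle

In dimensional regularization, a Feynman integral is a Laurent series in $\eps$ whose coefficients are periods. Periods of polylogarithmic type carry a coaction $\Delta$, which controls their derivatives and their discontinuities. In 2017, Abreu, Britto, Duhr and Gardi \cite{ABDG1,ABDG2} conjectured that at one loop the coactions of all the coefficients assemble into a single finite formula, the \emph{diagrammatic coaction}. This article proves their conjecture.

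Let $E$ be the set of internal edges of a one-loop graph. For a non-empty subset $X\subset E$, contract the edges outside $X$, and let $J_X$ be the scalar integral of the resulting graph in $2\lceil |X|/2\rceil-2\eps$ dimensions, divided by its leading singularity. Write $\cut_CJ_X$ for its cut along $C\subset X$, and $\cut_\varnothing J_X=J_X$. These functions are recalled in \S\ref{sec:integrals}. Put $a_X=\frac12$ if $|X|$ is even and $a_X=0$ if $|X|$ is odd.

\begin{thm*}
For every one-loop graph with generic kinematics and every $C\subset E$, we have, to all orders in $\eps$,
\begin{equation}\label{eq:main}
\Delta(\cut_CJ_E)=\sum_{\substack{C\subset X\subset E\\ X\neq\varnothing}}\Big(\cut_CJ_X+a_X\sum_{e\in X\setminus C}\cut_CJ_{X\setminus e}\Big)\otimes\cut_XJ_E .
\end{equation}
The same formula holds for the dimensionally regularized limits of these integrals along any curve tending to degenerate kinematics.
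\end{thm*}

See Theorems \ref{thm:generic} and \ref{thm:degenerate} for precise statements. The graph with two edges already shows where the coefficient $\frac12$ comes from.

\begin{ex*}[The bubble]
Choose $-R<y_1<y_2<R$ so that $m_i^2=R^2-y_i^2$ are the squared masses and $y_2-y_1$ is the length of the Euclidean momentum. Then
$$J_{i}=-e^{\gamma_{\mathrm E}\eps}\Gamma(\eps)\,m_i^{-2\eps},\qquad J_{12}=e^{\gamma_{\mathrm E}\eps}\Gamma(1+\eps)\int_{y_1}^{y_2}\frac{R\,\dd y}{(R^2-y^2)^{1+\eps}}.$$
To obtain $\cut_1J_{12}$, $\cut_2J_{12}$ and $\cut_{12}J_{12}$, replace the interval $[y_1,y_2]$ by $-[-R,y_1]$, $-[y_2,R]$ and $[-R,R]$ respectively, and multiply by $-\sin(\pi\eps)/\pi$. Each of the endpoints $\pm R$ contributes the same pole at $\eps=0$, so the three cuts tend to $-\frac12$, $-\frac12$ and $1$. Since $\cut_iJ_i$ tends to $1$, the basis which is dual to the cuts at $\eps=0$ consists of $J_1$, $J_2$ and $J_{12}+\frac12J_1+\frac12J_2$. These are the first entries of \eqref{eq:main}.
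\end{ex*}

\subsection*{The meaning of the coaction}
The coaction on polylogarithms is only conjecturally well defined on complex numbers. It is well defined on their lifts to a ring of periods of mixed Hodge--Tate structures \cite{Gon01,Bro}, and \eqref{eq:main} is an identity between such lifts. Ours are the natural ones: they come from the cohomology of the Feynman parametric integral. The second entries are taken modulo the lift of $2\pi\ii$, as in \cite{ABDG2}. We neither use nor prove explicit expressions for the coefficients in terms of multiple polylogarithms; for these, see \cite{DM,Mor}.

\subsection*{Earlier work}
The conjecture was tested in \cite{ABDG1,ABDG2} on tadpoles, bubbles, and many triangles and boxes, mostly in the first few orders in $\eps$. In integer dimensions, the motives of one-loop integrals are closely related to Goncharov's motives of hyperbolic simplices \cite{Gon99}, and their coaction was studied by Tapu\v{s}kovi\'c \cite{Tap} and Mounoud \cite{Mou}. Coaction formulas to all orders in a regulator were proved by Brown and Dupont for Lauricella functions \cite{BD23}, and studied for genus zero configuration spaces in \cite{BMRS}. Recently, Claasen et al.\ \cite{CDD} used representations of Lie algebras to write a coaction in terms of master integrals and de Rham cuts, and compared it with the diagrammatic one in examples. The description of cuts as regions in Feynman parameter space, which we use throughout, is due to Britto \cite{Bri}.

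\subsection*{The method}
Twisted cohomology over formal Laurent series carries a mixed Hodge structure in which $\eps$ has type $(-1,-1)$. Suppose that it has a basis of forms lying in $\F^0\cap\W_0$. We show that it is then of Tate type, and that its coaction is determined by the \emph{leading terms} of the period matrix (Theorem \ref{thm:criterion}). At one loop, the weights are those of affine quadrics, and the Hodge filtration is detected by the order of the pole along a quadric. The leading terms are the integrals over a ball and over a spherical cap.

\subsection*{Positive geometries}
For a logarithmic form integrated over a chamber, the leading term is a sum over corners. Corner residues also characterize the canonical form of the chamber \cite{BD25}. Our criterion therefore gives the coaction formula of Abreu, Britto, Duhr, Gardi and Matthew \cite{ABDGM} as well, in any dimension and with boundaries of any degree. Here we assume that the exponents are non-resonant integer multiples of $\eps$ (Theorem \ref{thm:positive}).

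\subsubsection*{Contents}
We set up periods and twisted cohomology in \S\ref{sec:generalities} and prove the criterion in \S\ref{sec:criterion}. One-loop integrals are described in \S\ref{sec:integrals}. The conjecture is proved in \S\ref{sec:hodge} for generic kinematics and in \S\ref{sec:degenerate} for degenerate ones. Positive geometries are treated in \S\ref{sec:positive}.

\subsubsection*{Conventions and notation}
We put $\tau=2\pi\ii\eps$, $\Lambda=\QQ[[\tau]]$ and $K=\QQ((\tau))$. The Pochhammer symbol is $(z)_m=z(z+1)\cdots(z+m-1)$, and $\gamma_{\mathrm E}$ is Euler's constant. Divergent integrals are defined by analytic continuation in $\eps$. We identify a meromorphic function of $\eps$ with its Laurent series at $0$.

\subsubsection*{Signs}
The residue formula of \cite{ABDG2} defines cuts up to sign and modulo $\ii\pi$. Our cuts are defined exactly, and we compare the two definitions in \S\ref{sec:comparison}.

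\section{Generalities on periods and twisted cohomology}\label{sec:generalities}

\subsection{Periods of mixed Hodge--Tate structures}

We recall the formalism of \cite{Gon01,Bro}, with complex coefficients. Let $\mathcal P$ be the $\CC$-algebra spanned by symbols $[V,\sigma,\omega]$, where $V$ is a mixed Hodge--Tate structure over $\QQ$, $\sigma\in V^\vee$ and $\omega\in V_\CC$. The relations are bilinearity and $[V',\sigma,g\omega]=[V,\sigma g,\omega]$ for morphisms $g\colon V\to V'$. The product is the tensor product, and the period of $[V,\sigma,\omega]$ is $\sigma(\omega)$.

Let $u=[\QQ(-1),\sigma,\omega]$ with $\sigma(\omega)=1$. Then $\LL=2\pi\ii\,u$ is the lift of $2\pi\ii$. Let $\mathcal P^+$ be the subalgebra spanned by the symbols with $\W_{-1}V=0$, and put $\mathcal A=\mathcal P^+/\LL\mathcal P^+$.

The coaction is an algebra homomorphism $\Delta\colon\mathcal P\to\mathcal P\otimes\mathcal A$, computed as follows. We have $V_\CC=\bigoplus_pV^p$ with $V^p=\F^p\cap\W_{2p}V_\CC$. Choose a basis of elements $e_i\in V^{p_i}$ whose images in $\gr^\W V_\CC$ are rational. Choose $\sigma_i\in V^\vee$, vanishing on $\W_{2p_i-2}$, which induce the dual basis of $\gr^\W V^\vee$. Then $u^{-p_i}[V,\sigma_i,\omega]$ lies in $\mathcal P^+$, and
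\begin{equation}\label{eq:coaction}
\Delta[V,\sigma,\omega]=\sum_i\,[V,\sigma,e_i]\otimes u^{-p_i}[V,\sigma_i,\omega].
\end{equation}
In particular $\Delta\LL=\LL\otimes1$. On lifts of multiple polylogarithms, $\Delta$ is given by Goncharov's formula, which is the coaction used in \cite{ABDG2}.

We extend $\Delta$ to Laurent series in $\eps$ coefficientwise. The lifts $\zeta^\mm(k)$ of zeta values satisfy $\Delta\zeta^\mm(k)=\zeta^\mm(k)\otimes1+1\otimes\zeta^\mm(k)$. Hence the lift of $e^{\gamma_{\mathrm E}\eps}\Gamma(1+\eps)$ satisfies
\begin{equation}\label{eq:gamma}
\mathfrak g:=\exp\sum_{k\geq2}\frac{\zeta^\mm(k)}{k}(-\eps)^k,\qquad \Delta\mathfrak g=\mathfrak g\otimes\mathfrak g .
\end{equation}

\subsection{Laurent Hodge structures}

\begin{defi}
A \emph{Laurent Hodge structure} is a finite-dimensional $K$-vector space $M$ together with
\begin{itemize}
\item an increasing filtration $\W$ by $\Lambda$-lattices, with $\tau\W_j=\W_{j-2}$,
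\item a decreasing filtration $\F$ of $M_\CC=M\otimes_K\CC((\tau))$ by closed $\CC$-subspaces, with $\tau\F^p=\F^{p-1}$,
\end{itemize}
such that every subquotient $\W_a/\W_b$ is a mixed Hodge structure. It is \emph{of Tate type} if these are Hodge--Tate. In that case we write $M^0=\F^0\cap\W_0M_\CC$.
\end{defi}

Let $M$ be of Tate type, let $\sigma\in M^\vee=\mathrm{Hom}_K(M,K)$ and let $\omega\in M_\CC$. Write $\sigma=\sum_k\sigma_k\tau^k$ with $\sigma_k\colon M\to\QQ$. Each $\sigma_k$ vanishes on $\W_b$ for $b\ll0$. The symbol $[M,\sigma_k,\omega]:=[\W_a/\W_b,\sigma_k,\omega]$ is therefore defined, and independent of $a\gg0$ and $b\ll0$. We set
$$\langle\sigma,\omega\rangle^\mm=\sum_k\,[M,\sigma_k,\omega]\,\LL^k\eps^k\ \in\ \mathcal P((\eps)).$$
Its period is the pairing $\langle\sigma,\omega\rangle\in\CC((\eps))$. Multiplication by $\tau$ is an isomorphism $M(1)\to M$, so
\begin{equation}\label{eq:shift}
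[M,\sigma_k,\tau\omega]=u^{-1}[M,\sigma_{k-1},\omega].
\end{equation}
It follows that $\langle\sigma,\omega\rangle^\mm$ is $\CC((\eps))$-linear in $\omega$. If $\sigma(\W_0)\subset\Lambda$ and $\omega\in M^0$, then $\sigma_k$ vanishes on $\W_{-2k-2}$, and so $\langle\sigma,\omega\rangle^\mm\in\mathcal P^+[[\eps]]$.

\subsection{Twisted cohomology}\label{sec:twisted}

Let $U$ be a smooth complex variety, $B\subset U$ a simple normal crossing divisor (possibly empty), and $f$ an invertible function on $U$. Let $\Lo$ be the local system of rank one $\Lambda$-modules spanned by the branches of $f^{-\eps}$. It lies in the bundle $\mathcal O_U[[\eps]]$, whose connection is $\nabla=\dd+\eps\,\dd\log f$. Let $\W_{-2l}$ consist of the multiples of $\eps^l$, and let $\F^{-l}$ consist of the polynomials of degree $\leq l$ in $\eps$. Then $\Lo/\tau^N$ is a symmetric power of the Kummer variation. It is an admissible unipotent variation with graded pieces $\QQ(0),\ldots,\QQ(N-1)$.

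We use the following standard facts \cite{HZ,Sai}; see also \cite[Chapter 14]{PS}.
\begin{enumerate}[(i)]
\item The groups $\HH^k(U,B;\Lo/\tau^N)$ carry mixed Hodge structures, compatible with long exact sequences. In topologically locally trivial algebraic families they form admissible variations.
\item Let $U=Z\setminus D$, where $Z$ is smooth projective and $D+\overline B$ has simple normal crossings. Then these groups are the hypercohomology of the complex
$$\mathcal K^j=\Omega^j_Z(\log(D+\overline B))(-\overline B)\otimes\CC[\eps]/\eps^N$$
with differential $\nabla$. The Hodge filtration is induced by the subcomplexes $\F^p\mathcal K$, where $\F^p\mathcal K^j$ consists of the sections of degree $\leq j-p$ in $\eps$.
\end{enumerate}

The $\Lambda$-module $H=\HH^k(U,B;\Lo)$ is finitely generated, and is the inverse limit of the groups in (i). Each $H/\tau^NH$ is the stable image in the $N$-th group, so it is a mixed Hodge structure. Multiplication by $\tau$ has type $(-1,-1)$. Hence $M=H\otimes_\Lambda K$ is a Laurent Hodge structure. Filtering $\Lo$ by powers of $\tau$, we see that
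\begin{equation}\label{eq:weightbound}
\text{if $\HH^\bullet(U,B;\QQ)$ has weights $\leq j$, then $H$ maps into $\W_jM$.}
\end{equation}
Elements of $M^\vee$ are twisted relative cycles $\sigma$. For a regular form $\omega$ of top degree we have $\langle\sigma,\omega\rangle=\int_\sigma f^\eps\omega$. When $M$ is of Tate type, $\langle\sigma,\omega\rangle^\mm$ is by definition the lift of this integral.

\section{A criterion for the coaction formula}\label{sec:criterion}

\begin{thm}\label{thm:criterion}
Let $M$ be a Laurent Hodge structure of dimension at most $r$. Let $\omega_1,\ldots,\omega_r\in\F^0\cap\W_0M_\CC$ and $\gamma_1,\ldots,\gamma_r\in M^\vee$. Assume that all the $\langle\gamma_j,\omega_i\rangle$ lie in $\CC[[\eps]]$, and that the matrix $P_{ji}=\langle\gamma_j,\omega_i\rangle|_{\eps=0}$ is invertible.
\begin{enumerate}[1)]
\item $M$ is of Tate type, and the $\omega_i$ form a $\CC$-basis of $M^0$.
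\item Let $\sigma\in M^\vee$ be such that all the $\langle\sigma,\omega_i\rangle$ lie in $\CC[[\eps]]$. Then for every $\omega\in M_\CC$,
\begin{equation}\label{eq:criterion}
\Delta\langle\sigma,\omega\rangle^\mm=\sum_{i,j}(P^{-1})_{ij}\,\langle\sigma,\omega_i\rangle^\mm\otimes\langle\gamma_j,\omega\rangle^\mm .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
1) Since $P$ is invertible, the $\omega_i$ are linearly independent over $\CC((\eps))$, and so form a basis of $M_\CC$. Deligne's bigrading is functorial. Applied to the subquotients of $M$, it writes $M_\CC$ as a completed direct sum of spaces $I^{p,q}$, with $\tau I^{p,q}=I^{p-1,q-1}$.

The terms with $p\geq q$ span a $\CC((\eps))$-subspace. This subspace contains $\F^0\cap\W_0$, because $p\geq0$ and $p+q\leq0$ imply $p\geq q$. It is therefore all of $M_\CC$. As $\dim I^{p,q}=\dim I^{q,p}$, only the terms with $p=q$ are non-zero. Thus $M$ is of Tate type, and $M^0=I^{0,0}$ has dimension $r$.

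2) By 1), the $\omega_i$ generate $\W_0M_\CC$ over $\CC[[\eps]]$. Hence $\sigma$ and the $\gamma_j$ map $\W_0$ into $K\cap\CC[[\tau]]=\Lambda$. By linearity we may assume that $\omega\in M^0$. After changing the basis $(\omega_i)$, we may also assume that $P$ is the identity.

Fix $k\geq0$ and put $V=\W_0/\W_{-2k-2}$. The elements $\tau^l\omega_i\in V^{-l}$, for $0\leq l\leq k$, form a basis of $V_\CC$. The rational functionals $(\gamma_i)_l$ vanish on $\W_{-2l-2}$, and satisfy $(\gamma_i)_l(\tau^l\omega_j)=\delta_{ij}$. So the images of the $\tau^l\omega_j$ in $\gr^\W V_\CC$ are rational, and these bases can be used in \eqref{eq:coaction}. Together with \eqref{eq:shift}, this gives
\begin{align*}
\Delta\big(\LL^k[V,\sigma_k,\omega]\big)&=\sum_{i,l}\LL^k[V,\sigma_k,\tau^l\omega_i]\otimes u^l[V,(\gamma_i)_l,\omega]\\
&=\sum_{i,l}\LL^{k-l}[M,\sigma_{k-l},\omega_i]\otimes\LL^l[M,(\gamma_i)_l,\omega].
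\end{align*}
This is the coefficient of $\eps^k$ in \eqref{eq:criterion}.
\end{proof}

\section{One-loop integrals and their cuts}\label{sec:integrals}

\subsection{Kinematics}

Let $n=|E|$. The kinematics are encoded in a symmetric matrix $Y=(Y_{ij})_{i,j\in E}$. Consider the affine space $A=\{\sum\alpha_i=1\}\subset\CC^E$ and the function $\Sy=\sum Y_{ij}\alpha_i\alpha_j$ on it. For non-empty $X\subset E$, let $A_X\subset A$ be the face where $\alpha_j=0$ for all $j\notin X$.

We call the kinematics \emph{Euclidean} if
$$Y_{ij}=\tfrac12\big(m_i^2+m_j^2+|q_i-q_j|^2\big),$$
where the masses $m_j$ are positive and the points $q_j\in\RR^{n-1}$ are affinely independent. In the coordinate $y=\sum\alpha_jq_j$ we then have
$$\Sy|_{A_X}=R_X^2-|y-o_X|^2$$
for a point $o_X\in A_X(\RR)$ and a radius $R_X>0$. Since $\Sy(q_j)=m_j^2$, the ball $\{\Sy>0\}$ contains the simplex with vertices $q_j$.

On $A_X$, the Euclidean measure is $g_X\,\dd\alpha$, where $\dd\alpha$ is the usual measure on Feynman parameters and $g_X^2$ is the Gram determinant. The latter is a polynomial in $Y$. The principal minor of $Y$ indexed by $X$ is $(-1)^{|X|-1}R_X^2g_X^2$.

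A complex matrix $Y$ is \emph{generic} if these Gram determinants and minors are non-zero for all $X$. Equivalently, in the projective closure of $A$, the quadric $Q=\{\Sy=0\}$, the hyperplane at infinity $H_\infty$ and the hyperplanes $\{\alpha_j=0\}$ form a simple normal crossing divisor. Euclidean kinematics are generic, and form an open set of real symmetric matrices.

\subsection{The integrals}

Assume that the kinematics are Euclidean, and put
$$w_X=\lceil|X|/2\rceil,\qquad s_X=\lfloor|X|/2\rfloor,\qquad j_X^{-1}=(-2\ii)^{w_X-1}\cdot\begin{cases}g_X&\text{for $|X|$ odd,}\\ R_Xg_X&\text{for $|X|$ even.}\end{cases}$$
For a chain $\sigma$ in $A_X(\RR)$, define
$$J_X[\sigma]=(-1)^{|X|}j_X^{-1}\,e^{\gamma_{\mathrm E}\eps}\,\Gamma(s_X+\eps)\int_\sigma\Sy^{-s_X-\eps}\,\dd\alpha .$$
Let $\sigma_{\varnothing,X}$ be the simplex in $A_X(\RR)$ where all $\alpha_j\geq0$, and put $J_X=J_X[\sigma_{\varnothing,X}]$. This is the Feynman parametrization of the scalar integral in $2w_X-2\eps$ dimensions, normalized as in \cite[(2.11), (2.12)]{ABDG2}.

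\begin{defi}\label{defi:cut}
For $\varnothing\neq C\subset X$, let
$$\sigma_{C,X}=(-1)^{|X\setminus C|}\,\{\alpha\in A_X(\RR)\ :\ \Sy>0,\ \ \alpha_j\leq0\text{ for }j\in X\setminus C\}.$$
The \emph{cut} of $J_X$ along $C$ is
$$\cut_CJ_X=-\frac{e^{\ii\pi\eps}-e^{-\ii\pi\eps}}{(2\pi\ii)^{w_C}}\,J_X[\sigma_{C,X}].$$
If $C\not\subset X$, we set $\sigma_{C,X}=0$ and $\cut_CJ_X=0$.
\end{defi}

For arbitrary generic kinematics, all these functions are defined by analytic continuation along one chosen path from the Euclidean region.

\subsection{Leading terms}

\begin{lem}\label{lem:leading}
Let $\varnothing\neq C\subset X$.
\begin{enumerate}[1)]
\item The function $\cut_CJ_X$ is holomorphic at $\eps=0$.
\item We have $\cut_XJ_X=1+O(\eps)$.
\item If $|X|$ is even and $e\in X$, then $\cut_{X\setminus e}J_X=-\frac12+O(\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
By analytic continuation, it suffices to consider Euclidean kinematics.

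1) For $|X|\geq2$, the sphere $\Sy=0$ is transverse to the faces, so the integral has at most a simple pole at $\eps=0$. For $|X|=1$ the only pole is that of $\Gamma(\eps)$. In both cases the prefactor in Definition \ref{defi:cut} cancels it.

2) In $\RR^k$ we have
\begin{equation}\label{eq:ball}
\int_{|y|<R}(R^2-|y|^2)^{\lambda}\,\dd y=\pi^{k/2}R^{k+2\lambda}\frac{\Gamma(\lambda+1)}{\Gamma(\lambda+1+k/2)}.
\end{equation}
Take $k=|X|-1$ and $\lambda=-s_X-\eps$. The reflection formula for $\Gamma$ gives
$$\cut_XJ_X=e^{\gamma_{\mathrm E}\eps}R_X^{-2\eps}\cdot\begin{cases}1/\Gamma(1-\eps)&\text{for $|X|$ odd,}\\ \Gamma(\frac12)/\Gamma(\frac12-\eps)&\text{for $|X|$ even.}\end{cases}$$

3) Here $w_{X\setminus e}=w_X=s_X$, and $\sigma_{X\setminus e,X}$ is minus a cap of the ball. Use \eqref{eq:ball} to integrate over the $2w_X-2$ directions parallel to the base of the cap. For some $h$ with $|h|<R_X$, we get
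$$\frac{\cut_{X\setminus e}J_X}{\cut_XJ_X}=-\int_h^{R_X}\frac{\dd y}{(R_X^2-y^2)^{1+\eps}}\ \bigg/\int_{-R_X}^{R_X}\frac{\dd y}{(R_X^2-y^2)^{1+\eps}}.$$
The two endpoints $\pm R_X$ contribute equal poles, so this tends to $-\frac12$.
\end{proof}

\subsection{Comparison with cuts in momentum space}\label{sec:comparison}

Put $c=|C|$, $p=|X\setminus C|$ and $D=2w_X-2\eps$. Take $o_C$ as the origin. The inverse propagators $z_j=|k-q_j|^2+m_j^2$ with $j\in C$ all vanish on the sphere $k=\ii R_C\nu$, where $\nu\in S^{D-c}$ is a unit vector orthogonal to $A_C$. For $j\in X\setminus C$, let $v_j$ be the component of $q_j$ orthogonal to $A_C$, and put $b_j=v_j\cdot o_X$. On this sphere we have $z_j=2b_j-2v_j\cdot k$.

The conditions $b_j>0$ define a non-empty open set of Euclidean kinematics, on which these $z_j$ have no zeros on the sphere. We denote by $\mathrm{Av}$ the average over $S^{D-c}$.

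\begin{prop}\label{prop:comparison}
If $b_j>0$ for all $j\in X\setminus C$, then
$$j_X\,\cut_CJ_X=(-1)^{w_X-1}(2\pi\ii)^{1-w_C}\,\frac{e^{\gamma_{\mathrm E}\eps}\,\pi^{(c-1)/2}R_C^{D-c-1}}{g_C\,\Gamma\big(\frac{D-c+1}{2}\big)}\ \mathrm{Av}\prod_{j\in X\setminus C}\frac{-1}{z_j}.$$
\end{prop}

\begin{proof}
We may assume that $\mathrm{Re}\,\eps\ll0$. Write $R=R_C$ and $\mu=(D-c-1)/2$. Put $\beta_j=-\alpha_j$ for $j\in X\setminus C$, and $v=\sum\beta_jv_j$. If $y'$ is the component of $y$ along $A_C$, then
$$\Sy=R^2-|y'|^2-2\beta\cdot b-|v|^2,\qquad \dd\alpha=g_C^{-1}\,\dd y'\,\dd\beta .$$
Integrate over $y'$ using \eqref{eq:ball}, and apply the reflection formula. This settles the case $p=0$. For $p\geq1$ it reduces the claim to
$$\frac{\Gamma(\mu+1)}{\Gamma(\mu-p+1)R^{2\mu}}\int_{\beta\geq0}(R^2-2\beta\cdot b-|v|^2)_+^{\mu-p}\,\dd\beta=\mathrm{Av}\prod_j\frac1{z_j}.$$
On the left, write $\beta=t\theta$ with $\theta$ in the standard simplex. On the right, introduce Feynman parameters $\theta$. Put $b_\theta=\sum\theta_jb_j$ and $v_\theta=\sum\theta_jv_j$. It remains to show, for each $\theta$, that
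$$\frac{\Gamma(\mu+1)}{\Gamma(\mu-p+1)R^{2\mu}}\int_0^\infty t^{p-1}(R^2-2tb_\theta-t^2|v_\theta|^2)_+^{\mu-p}\,\dd t=\Gamma(p)\,\mathrm{Av}\,(2b_\theta-2\ii R\,v_\theta\cdot\nu)^{-p}.$$
Let $S=(b_\theta^2+R^2|v_\theta|^2)^{1/2}$. By Euler's integral, the left-hand side is
$$\Gamma(p)\,(S+b_\theta)^{-p}\ {}_2F_1\Big(p,\,p-\mu;\,\mu+1;\,-\frac{S-b_\theta}{S+b_\theta}\Big).$$
The moments of the sphere are $\mathrm{Av}(v\cdot\nu)^{2m}=|v|^{2m}(\frac12)_m/(\mu+1)_m$. By the binomial series and analytic continuation in $b_\theta>0$, the right-hand side is
$$\Gamma(p)\,(2b_\theta)^{-p}\ {}_2F_1\Big(\frac p2,\,\frac{p+1}2;\,\mu+1;\,-\frac{R^2|v_\theta|^2}{b_\theta^2}\Big).$$
These agree by the quadratic transformation
$${}_2F_1(a,b;a-b+1;z)=(1+z)^{-a}\,{}_2F_1\Big(\frac a2,\frac{a+1}2;a-b+1;\frac{4z}{(1+z)^2}\Big).\qedhere$$
\end{proof}

\begin{rem}
Insert the volume $2\pi^{\mu+1}/\Gamma(\mu+1)$ of $S^{D-c}$. Proposition \ref{prop:comparison} then becomes the residue formula \cite[(2.7)]{ABDG2}, up to the sign left open there and a factor $e^{\pm\ii\pi\eps}$. This factor lifts to $e^{\pm\LL\eps/2}$, which does not affect \eqref{eq:main}.

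Our signs are the ones for which Lemma \ref{lem:leading} holds. By inclusion-exclusion, as in \cite{Bri}, they give $\sigma_{\varnothing,X}=\sum_{C\neq\varnothing}\sigma_{C,X}$. Hence $\sum_{|C|\in\{1,2\}}\cut_CJ_X=-\eps J_X$ modulo $\ii\pi$, which is the relation \cite[(2.10)]{ABDG2}.
\end{rem}

\section{The Hodge theory of one-loop integrals}\label{sec:hodge}

In this section $Y$ is generic. Let $U_X=A_X\setminus Q$, and let $B_X\subset U_X$ be the union of the $U_{X\setminus e}$ (empty if $|X|=1$). We apply \S\ref{sec:twisted} with $f=\Sy^{-1}$ and set
$$M_X=\HH^{|X|-1}(U_X,B_X;\Lo)\otimes_\Lambda K,\qquad M=M_E .$$

\subsection{Dimension and weights}

\begin{lem}\label{lem:rank}
We have $\dim_KM\leq2^n-1$. The groups $\HH^\bullet(U_X,B_X;\QQ)$ have weights at most $2w_X$.
\end{lem}

\begin{proof}
The cohomology of $(U_X,B_X)$ is computed by a spectral sequence whose first page is the sum of the cohomology groups of the $U_{X'}$, for $\varnothing\neq X'\subset X$. It is therefore enough to prove that $\HH^\bullet(U_X;\Lo)\otimes K$ has dimension $1$, and that $\HH^\bullet(U_X;\QQ)$ has weights $\leq2w_X$. Both are clear when $U_X$ is a point.

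Let $k=|X|-1\geq1$. Then $U_X$ is the complement in $\CC^k$ of the quadric $Q^\circ=\{\sum y_i^2=R_X^2\}$, which has the homotopy type of $S^{k-1}$. The monodromies of $\Lo$ around $Q$ and $H_\infty$ are $e^{\pm\tau}$ and $e^{\mp2\tau}$, and differ from $1$. So over $K$, cohomology and compactly supported cohomology agree. As $U_X$ is affine, they are concentrated in degree $k$, and their dimension is $|\chi(U_X)|=1$.

The reduced cohomology of $Q^\circ$ is $\QQ(-\lfloor k/2\rfloor)$, placed in degree $k-1$. By the Gysin sequence, the weights of $U_X$ are at most $2+2\lfloor k/2\rfloor=2w_X$.
\end{proof}

\subsection{The Hodge filtration}

The next lemma is a twisted and relative form of the classical comparison between the Hodge and pole order filtrations \cite[II.3.13]{Del}. Multiplication by $\eps$ lowers $\F$, so the exact polynomial factor in the statement is essential.

\begin{lem}\label{lem:pole}
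Let $k=|X|-1\geq1$ and $s\geq1$. Let $\psi$ be a rational $k$-form on the projective closure $Z$ of $A_X$. Assume that it has a pole of order at most $s$ along $Q$, at most a simple pole along $H_\infty$, and no other poles. Then the class of $(1+\eps)_{s-1}\,\psi$ lies in $\F^{k-s+1}M_{X,\CC}$.
\end{lem}

\begin{proof}
We work modulo $\eps^N$, with analytic sheaves. Let $\mathcal K$ be the complex of \S\ref{sec:twisted}(ii), with $D=Q+H_\infty$ and $B=B_X$. Define
$$\mathcal E^j=\Omega^j_Z(\log(H_\infty+\overline B))(-\overline B),\qquad \mathcal G^{p,j}=\sum_{\substack{l,m\geq0\\ l+m\leq j-p}}\eps^l\,(1+\eps)_m\,\mathcal E^j\big((m+1)Q\big).$$
Then $\F^p\mathcal K^j\subset\mathcal G^{p,j}$, with equality away from $Q$.

Near a point of $Q$, let $h$ be a local equation of $H_\infty$, with $h=1$ if the point is not on $H_\infty$. Put $z=h^2\Sy$. By genericity, $z$ is part of a coordinate system adapted to $Q+H_\infty+\overline B$. In these coordinates $\nabla=\nabla'-\eps\,\dd z/z$, where $\nabla'=\dd+2\eps\,\dd h/h$. Thus for any form $\eta$,
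\begin{equation}\label{eq:nabla}
\nabla\Big(\frac{(1+\eps)_m}{z^{m+1}}\,\eta\Big)=-\frac{(1+\eps)_{m+1}}{z^{m+2}}\,\dd z\wedge\eta+\frac{(1+\eps)_m}{z^{m+1}}\,\nabla'\eta .
\end{equation}
This shows that $\mathcal G^{p,\bullet}$ is a complex.

Now expand in powers of $z$. For $i\leq m$, the polynomial $(1+\eps)_m$ is $(1+\eps)_{m-i}$ times a polynomial of degree $i$. Hence a local section of $\mathcal G^{p,j}/\F^p\mathcal K^j$ can be written uniquely as
$$\sum_{m\geq0}\frac{(1+\eps)_m}{z^{m+1}}\,\eta_m+\sum_{m\geq1}\frac{(1+\eps)_m}{z^{m+1}}\,\dd z\wedge\xi_m .$$
Here $\eta_m$ and $\xi_m$ are sections of $\mathcal E^\bullet$ involving neither $z$ nor $\dd z$, and they have degree at most $j-p-m$ in $\eps$.

The terms involving $\dd z$ form a subcomplex. By \eqref{eq:nabla}, the differential sends $\eta_m$ in degree $j$ to $\xi_{m+1}=-\eta_m$ in degree $j+1$, plus terms without $\dd z$. The bound on the degree in $\eps$ is the same for these two coefficients. So the quotient complex is the cone of an isomorphism, up to a shift, and is acyclic.

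Therefore $\F^p\mathcal K\to\mathcal G^{p,\bullet}$ is a quasi-isomorphism, compatible with restriction to $U_X$. Finally $\mathcal E^k=\Omega^k_Z(H_\infty)$, so $(1+\eps)_{s-1}\psi$ is a global section of $\mathcal G^{k-s+1,k}$. The claim follows on letting $N\to\infty$.
\end{proof}

\subsection{Forms and cycles}

Define $\omega_X\in M_{X,\CC}$ by $\omega_X=-1$ if $|X|=1$, and otherwise by
$$\omega_X=(-1)^{|X|}j_X^{-1}\,\eps^{w_X}(1+\eps)_{s_X-1}\,\Sy^{-s_X}\,\dd\alpha .$$
The normalization is such that
\begin{equation}\label{eq:JX}
e^{\gamma_{\mathrm E}\eps}\Gamma(1+\eps)\,\langle\sigma,\omega_X\rangle=\eps^{w_X}J_X[\sigma].
\end{equation}

\begin{prop}\label{prop:type}
The class $\omega_X$ lies in $\F^0\cap\W_0$.
\end{prop}

\begin{proof}
This is clear for $|X|=1$. Otherwise, $\Sy^{-s_X}\dd\alpha$ has a pole of order $|X|-2s_X\leq1$ along $H_\infty$. By Lemma \ref{lem:pole}, the class $\eps^{-w_X}\omega_X$ lies in $\F^{|X|-s_X}=\F^{w_X}$. By Lemma \ref{lem:rank} and \eqref{eq:weightbound}, it lies in $\W_{2w_X}$. Now multiply by $\eps^{w_X}$.
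\end{proof}

The coboundary maps $M_{X\setminus e}\to M_X$ are morphisms of Laurent Hodge structures, and are dual to taking the boundary along $\alpha_e=0$. Normalize their signs so that the boundary of $\sigma_{\varnothing,X}$ is $\sigma_{\varnothing,X\setminus e}$. We continue to write $\omega_X$ for the image of $\omega_X$ in $M_\CC$.

For Euclidean kinematics and $C\neq\varnothing$, the chain $\sigma_{C,X}$ has part of its boundary on $Q$. We regularize it in the usual way \cite{AK}: a collar of this boundary is replaced by a circle bundle around $Q$, divided by the monodromy minus $1$. Since $Q$ is transverse to the faces, this can be done compatibly with them. The result is an element of $M_X^\vee$, whose periods are the analytically continued integrals.

The boundary of $\sigma_{C,X}$ along $\alpha_e=0$ is $\sigma_{C,X\setminus e}$. Indeed, it is zero if $e\in C$. If $e\notin C$, the chain lies on the opposite side of this face from the simplex, which accounts for the sign in Definition \ref{defi:cut}. Define elements of $M^\vee$ by
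$$\gamma_\varnothing=\sigma_{\varnothing,E},\qquad \gamma_C=-\tau^{-w_C}\big(e^{\tau/2}-e^{-\tau/2}\big)\,\sigma_{C,E}\quad(C\neq\varnothing).$$
For general $Y$, transport these cycles along the chosen path. This is possible because the normal crossing condition makes the family topologically locally trivial. With $w_\varnothing=0$, equation \eqref{eq:JX} becomes
\begin{equation}\label{eq:cutperiod}
e^{\gamma_{\mathrm E}\eps}\Gamma(1+\eps)\,\langle\gamma_C,\omega_X\rangle=\eps^{w_X-w_C}\,\cut_CJ_X .
\end{equation}

\subsection{Proof of the conjecture}

\begin{thm}\label{thm:generic}
For generic kinematics, $M$ is of Tate type. The lifts
$$(\cut_CJ_X)^\mm:=\eps^{w_C-w_X}\,\mathfrak g\,\langle\gamma_C,\omega_X\rangle^\mm\ \in\ \mathcal P^+((\eps))$$
of the integrals $\cut_CJ_X$ satisfy \eqref{eq:main} for every $C\subset E$.
\end{thm}

\begin{proof}
We apply Theorem \ref{thm:criterion} to the $2^n-1$ forms $\omega_X$ and the $2^n-1$ cycles $\gamma_C$ indexed by non-empty subsets of $E$. The conditions on $M$ and on the forms are Lemma \ref{lem:rank} and Proposition \ref{prop:type}.

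By \eqref{eq:cutperiod} and Lemma \ref{lem:leading}, the pairing $\langle\gamma_C,\omega_X\rangle$ lies in $\CC[[\eps]]$. Its constant term vanishes unless $C\subset X$ and $w_C=w_X$. This happens only if $C=X$, or if $|X|$ is even and $C=X\setminus e$. Let $N$ be the matrix whose entry $N_{CX}$ is $1$ in the latter case and $0$ otherwise. Then Lemma \ref{lem:leading} gives
$$P=1-\tfrac12N,\qquad N^2=0,\qquad P^{-1}=1+\tfrac12N .$$
The pairings $\langle\gamma_\varnothing,\omega_X\rangle$ also lie in $\CC[[\eps]]$, since $J_X$ is holomorphic at $\eps=0$ for $|X|\geq2$ and has a simple pole for $|X|=1$. So for every $C\subset E$, formula \eqref{eq:criterion} reads
\begin{equation}\label{eq:formula}
\Delta\langle\gamma_C,\omega_E\rangle^\mm=\sum_{X\neq\varnothing}\Big\langle\gamma_C,\ \omega_X+a_X\sum_{e\in X}\omega_{X\setminus e}\Big\rangle^{\!\mm}\otimes\langle\gamma_X,\omega_E\rangle^\mm .
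\end{equation}
Multiply by $\eps^{w_C-w_E}$ and use \eqref{eq:gamma}. The powers of $\eps$ match because $w_{X\setminus e}=w_X$ whenever $a_X\neq0$. Finally, $\gamma_C$ has zero iterated boundary on a face $X'$ with $C\not\subset X'$. The corresponding lifts vanish by functoriality, and we obtain \eqref{eq:main}.
\end{proof}

\section{Degenerate kinematics}\label{sec:degenerate}

Let $Y(t)$ be holomorphic on a disc and generic for $t\neq0$. No condition is imposed on $Y(0)$. Replacing $t$ by $t^2$, we may assume that the $j_X$ are single-valued. For a flat family of cycles $\sigma$, let $v_\sigma(t)$ be the row vector with entries $\langle\sigma,\omega_X(t)\rangle$.

\subsection{The differential equation}

\begin{lem}\label{lem:ode}
We have $v_\sigma'=\eps\,v_\sigma\,\Theta(t)$, for a matrix $\Theta(t)$ which is independent of $\eps$ and $\sigma$, and has at most a simple pole at $t=0$.
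\end{lem}

\begin{proof}
By Griffiths transversality, the derivative of $\omega_X$ lies in $\F^{-1}\cap\W_0=M^0\oplus\eps M^0$. Its first component vanishes because $P$ is constant. This gives the equation.

For the same reason, the $\omega_X$ induce a flat frame of $\gr_0^\W$, so the monodromy of $\W_0/\W_{-4}$ is unipotent. By admissibility, the Hodge filtration extends to the canonical extension of this variation, compatibly with $\W$. The isomorphism $M^0\to\gr^\W_0$ therefore extends across $t=0$, and so do the $\omega_X$. The connection on the canonical extension has a logarithmic pole.
\end{proof}

Let $\Theta_0$ be the residue of $\Theta$. The Frobenius method gives
$$v_\sigma(t)=c_\sigma(\eps)\;t^{\eps\Theta_0}\,\Phi(t,\eps),\qquad \Phi=1+O(t).$$
Here $\Phi$ is holomorphic for $\eps$ outside a discrete set which does not contain $0$, and $\Phi(t,0)=1$. For our cycles, $v_\sigma$ and hence $c_\sigma$ are meromorphic in $\eps$. Let $\Pi$ be the spectral projector of $\Theta_0$ for the eigenvalue $0$.

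\begin{defi}
The \emph{dimensionally regularized limit} of $v_\sigma$ is $c_\sigma\Pi$. The limits of the integrals $\cut_CJ_X$ are defined from it by \eqref{eq:cutperiod}.
\end{defi}

This is the usual rule of discarding the terms $t^{\lambda\eps}$ with $\lambda\neq0$, and it is what we mean by a cut at degenerate kinematics. It agrees with the ordinary limit in the following sense.

\begin{prop}\label{prop:limit}
Suppose that $v_\sigma(t)$ converges as $t\to0^+$ for all $\eps$ in a non-empty open set. Then its limit is $c_\sigma\Pi$ for all but a discrete set of these $\eps$.
\end{prop}

\begin{proof}
For such $\eps\neq0$, the vector $c_\sigma t^{\eps\Theta_0}$ has the same limit $\ell$. Replacing $t$ by a positive multiple shows that $\ell\,\Theta_0=0$, so $\ell\,\Pi=\ell$. The vector $c_\sigma t^{\eps\Theta_0}\Pi$ is a polynomial in $\log t$ which converges. It is therefore constant, equal to $c_\sigma\Pi$.
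\end{proof}

\begin{rem}
Let $Y_0$ be any symmetric matrix with non-negative entries. This allows zero masses and light-like external momenta. Take $Y(t)=Y_0+tY_1$ with $Y_1$ Euclidean, and continue the cycles within $\{\mathrm{Re}\,Y_{ij}>0\}$, so that $\gamma_\varnothing$ remains the simplex. For $\mathrm{Re}\,\eps\ll0$, the integrands of the $J_X$ converge uniformly as $t\to0^+$. By Proposition \ref{prop:limit}, the limits of the $J_X$ are the usual dimensionally regularized Feynman integrals at $Y_0$, multiplied by $\lim j_X^{-1}$. In particular, infrared divergent integrals are included.
\end{rem}

\subsection{The coaction in the limit}

Let $M_\infty$ be the $K$-vector space of multivalued flat sections of $M$, with its weight filtration. Define $\omega_X^\infty\in M_{\infty,\CC}$ by $\langle\sigma,\omega_X^\infty\rangle=(c_\sigma)_X$. Since $t^{\eps\Theta_0}\Phi\equiv1$ modulo $\eps$, these classes form a basis of $\W_0$ over $\CC[[\eps]]$, with the same matrix $P$ as before. Let $\F^p$ be the span of the $\eps^l\omega_X^\infty$ with $l\leq-p$. This is the limit Hodge filtration, and it makes $M_\infty$ a Laurent Hodge structure of Tate type.

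In the basis $(\omega_X^\infty)$, the monodromy $T$ has matrix $e^{\tau\Theta_0}$. Thus $\Theta_0=\tau^{-1}\log T$ is defined over $K$, and hence so is $\Pi$. Moreover $\Pi$ is a constant matrix in this basis, so it preserves $\W$ and $\F$. It is therefore an idempotent endomorphism of the Laurent Hodge structure $M_\infty$.

\begin{thm}\label{thm:degenerate}
The lifts $\eps^{w_C-w_X}\,\mathfrak g\,\langle\gamma_C,\Pi\omega^\infty_X\rangle^\mm$ of the dimensionally regularized limits of the $\cut_CJ_X$ satisfy \eqref{eq:main} for every $C\subset E$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:criterion} to $M_\infty$, the forms $\omega_X^\infty$ and the cycles $\gamma_X$, taking $\sigma=\gamma_C\Pi$ and $\omega=\Pi\omega_E^\infty$. By functoriality, $\langle\gamma_C\Pi,\eta\rangle^\mm=\langle\gamma_C,\Pi\eta\rangle^\mm$ for every $\eta$. Since $\Pi^2=\Pi$, we obtain \eqref{eq:formula} with every $\omega_X$ replaced by $\Pi\omega_X^\infty$.

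The limit of the image of $M_{X'}$ in $M$ is stable under $T$, and hence under $\Pi$. So the terms indexed by faces $X'$ with $C\not\subset X'$ vanish as before, and we conclude as in Theorem \ref{thm:generic}.
\end{proof}

\section{The case of positive geometries}\label{sec:positive}

\subsection{Canonical forms and intersection numbers}

Let $Z$ be a smooth projective variety of dimension $d$ over $\RR$, and let $D\subset Z$ be a simple normal crossing divisor whose components with a real point are defined over $\RR$. Let $f$ be a real invertible function on $U=Z\setminus D$. We assume that $f$ is \emph{non-resonant}, meaning that its order along every component of $D$ is non-zero. The integrals of \cite{ABDGM} fit this setting when their exponents are integer multiples of $\eps$, up to integer shifts, and are non-resonant on a resolution of the boundary.

Put $M=\HH^d(U;\Lo)\otimes K$. A \emph{chamber} is an oriented connected component $\gamma$ of $U(\RR)$, equipped with the branch $|f|^\eps$. By non-resonance, it can be regularized to an element of $M^\vee$. Its periods are computed by a partition of unity and analytic continuation of each local integral \cite{AK}.

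A \emph{corner} $c$ is a point lying on $d$ components of $D$. Choose local equations $x_1,\ldots,x_d$ for them, and let $e_c$ be the product of the orders of $f$ along them. For a logarithmic $d$-form $\varphi$, let $\Res_c\varphi$ be the coefficient of $\dd\log x_1\wedge\cdots\wedge\dd\log x_d$ at $c$.

Near a real corner we take the $x_i$ real, and $\gamma$ is a union of orthants. Let $m_c(\gamma)$ be their number, each orthant being counted with the sign of $\dd\log x_1\wedge\cdots\wedge\dd\log x_d$ on it. Put $m_c(\gamma)=0$ at the other corners. Up to a sign depending only on $d$, this is the iterated boundary of $\gamma$ at $c$.

Assume that $(Z,D)$ has genus zero in the sense of Brown and Dupont \cite{BD25}: the Hodge numbers $h^{p,0}$ of $\HH^d(Z,D)$ vanish for $p>0$. By \cite[\S2.5]{BD25}, there is then a unique logarithmic $d$-form $\Omega(\gamma)$ with
\begin{equation}\label{eq:corners}
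\Res_c\Omega(\gamma)=m_c(\gamma)\quad\text{for every corner $c$.}
\end{equation}
Up to that overall sign, it is the canonical form of $\gamma$. The twisted intersection number of two logarithmic forms is given by the residue formula (cf.\ \cite{Mat})
$$(\psi\cdot\varphi)=\eps^{-d}\sum_c\frac{\Res_c\psi\ \Res_c\varphi}{e_c},$$
which fixes our normalization.

\subsection{The coaction}

\begin{thm}\label{thm:positive}
Let $r=\dim_KM$. Let $\gamma_1,\ldots,\gamma_r$ be chambers, and let $\varphi_1,\ldots,\varphi_r$ be logarithmic $d$-forms such that the matrix $S_{ji}=(\Omega(\gamma_j)\cdot\varphi_i)$ is invertible. Then $M$ is of Tate type. For every chamber $\gamma$ and every regular $d$-form $\omega$ on $U$, we have
$$\Delta\langle\gamma,\omega\rangle^\mm=\sum_{i,j}(S^{-1})_{ij}\,\langle\gamma,\varphi_i\rangle^\mm\otimes\langle\gamma_j,\omega\rangle^\mm .$$
\end{thm}

\begin{proof}
By \S\ref{sec:twisted}(ii), the class of $\varphi_i$ lies in $\F^d$. The cohomology of $U$ has weights at most $2d$, so this class lies in $\W_{2d}$ by \eqref{eq:weightbound}. Hence $\omega_i=\eps^d\varphi_i$ lies in $\F^0\cap\W_0$.

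For a smooth function $g$ with compact support and $e\neq0$, we have
$$\int_0^\infty x^{e\eps}g(x)\,\frac{\dd x}{x}=\frac{g(0)}{e\eps}+O(1).$$
A chart meeting $k$ components of $D$ therefore contributes a pole of order at most $k$ to $\langle\gamma,\varphi_i\rangle$. Only the corners contribute to the pole of order $d$, and by \eqref{eq:corners},
$$\langle\gamma,\omega_i\rangle=\sum_c\frac{m_c(\gamma)\,\Res_c\varphi_i}{e_c}+O(\eps)=\eps^d\,(\Omega(\gamma)\cdot\varphi_i)+O(\eps).$$
Theorem \ref{thm:criterion} now applies with $P=\eps^dS$, and gives the stated formula.
\end{proof}

\end{document}
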